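\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}

\title[The codegree isomorphism conjecture]
{The codegree isomorphism conjecture\\ for finite simple and quasisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite nonabelian simple group is determined by
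the set of codegrees of its irreducible characters. This settles
Problem 20.79 of the Kourovka Notebook. More generally, we find all
finite groups with the same set of codegrees as a quasisimple group,
and deduce that quasisimple groups are determined by their codegrees
counted with multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{codegree} of an irreducible character $\chi$ of a finite
group $G$ is the integer $\cod(\chi):=|G:\ker\chi|/\chi(1)$, see
\cite{QWW}. Write $\cod(G)$ for the set of these integers, and $C(G)$
for the corresponding multiset, the \emph{group pseudo-algebra} of
$G$. By analogy with Huppert's conjecture on character degrees,
G.~Qian \cite[Problem 20.79]{Kou} proposed what is now called the
\emph{codegree isomorphism conjecture}.
\begin{equation}\tag{CIC}\label{CIC}
\parbox{0.78\linewidth}{\emph{If $H$ is a finite nonabelian simple
group and $G$ is a finite group with $\cod(G)=\cod(H)$, then
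$G\cong H$.}}
\end{equation}

N.\,N. Hung and A. Moret\'o \cite[Thm.~A]{HM1} reached this conclusion
under the stronger hypothesis $C(G)=C(H)$. The conjecture itself is
known for sporadic and alternating groups \cite{D1,D2,HM2} and for
many groups of Lie type of small rank, including $PSU_n(q)$ with
$n\le7$, $PSp_4(q)$, $PSp_6(q)$ and $\Omega_7(q)$ \cite{HM2}.
H.\,P. Tong-Viet \cite{TV} completed the exceptional groups and the
groups $PSL_n(q)$. To our knowledge, the unitary, symplectic and
orthogonal groups have remained open in general. Our first result
proves \eqref{CIC} for all simple groups, in the stronger form
proposed in \cite[Conj.~A]{HM2}.

\begin{mainthm}\label{thm:A}
Let $H$ be a finite nonabelian simple group and $G$ a nontrivial
finite group. Then $\cod(G)\subseteq\cod(H)$ if and only if
$G\cong H$.
\end{mainthm}

At the end of \cite{HM1} it is suggested that the results of that
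paper should extend to quasisimple groups, and some such groups are
studied in \cite{MMR}. We solve the codegree isomorphism problem for
all of them. Here $Z\cdot S$ denotes a \emph{cover} of $S$, that is, a
quasisimple group with central quotient $S$, whose center is $Z$.

\begin{mainthm}\label{thm:B}
Let $H$ be a finite quasisimple group and $G$ a finite group. Then
$\cod(G)=\cod(H)$ if and only if either $G\cong H$ or, up to
isomorphism, $\{G,H\}$ is one of the following pairs:
\begin{enumerate}[\rm(i)]
\item $\{2\cdot S,\ 2^2\cdot S\}$, where $S$ is $PSL_3(4)$,
$PSU_6(2)$, ${}^2E_6(2)$, ${}^2B_2(8)$, $\Omega_8^+(2)$, or
$P\Omega_8^+(q)$ with $q$ odd;
\item $\{6\cdot S,\ (2\times6)\cdot S\}$, where $S$ is $PSL_3(4)$,
$PSU_6(2)$ or ${}^2E_6(2)$;
\item $\{(2\times4)\cdot S,\ 4^2\cdot S\}$ or
$\{(2\times12)\cdot S,\ (4\times12)\cdot S\}$, where $S=PSL_3(4)$.
\end{enumerate}
\end{mainthm}

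Multiplicities separate these pairs, so \cite[Thm.~A]{HM1} extends
without exception.

\begin{mainthm}\label{thm:C}
Let $H$ be a finite quasisimple group and $G$ a finite group. Then
$C(G)=C(H)$ if and only if $G\cong H$.
\end{mainthm}

All three theorems rest on the following.

\begin{mainthm}\label{thm:D}
Let $H$ be a finite quasisimple group and $G$ a nontrivial finite
group with $\cod(G)\subseteq\cod(H)$. Then $G$ is quasisimple.
\end{mainthm}

Two obstacles to \eqref{CIC} were isolated in \cite{HM2}. The first is
an extension, possibly nonsplit, of a faithful irreducible module $N$
by a simple group. Conjecture~B of \cite{HM2} predicts that such an
extension has a faithful irreducible character of degree not divisible
by $|N|$. Earlier work approached this through bounds for $\dim N$ and
second cohomology groups. We prove it in general by a short commutator
argument (Theorem~\ref{thm:conjB}). The second obstacle is the double
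covers of $P\Omega_{2n}^\pm(q)$ with $q$ odd, which are excluded from
\cite[Thm.~D]{HM2}. They are covered by Theorem~\ref{thm:orth}.

\begin{remark}
Several of our tools come from earlier work. The use of the smallest
codegree and of characters of defect zero follows \cite{HM1}. The
sum-of-squares estimate in Proposition~\ref{prop:lcm} and the use of
minimal module dimensions and Weil characters are adapted from
\cite{HM2,TV}. Section~\ref{sec:orth} is modeled on the treatment of
$\Omega_{2n+1}(q)$ in \cite{HM2}, where several ideas are credited to
P.\,H. Tiep. The theorem that $\cod(T)\subseteq\cod(S)$ forces
$T\cong S$ for simple groups \cite[Thm.~B]{HM1} is needed only to pass
from equality to inclusion in Theorem~\ref{thm:A}. Our main results
depend on the classification of finite simple groups.
\end{remark}

\begin{remark}
The suggestion in \cite{HM1} also mentions almost simple groups, but
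Theorem~\ref{thm:C} fails for them. For primes $\ell\ge5$ and
$p\equiv1\pmod\ell$, F.~Bian and Y.~Yang \cite[Thm.~1.1]{BY} construct
nonisomorphic almost simple groups with socle $PSL_\ell(p^\ell)$ of
index $\ell$ and the same multiset of character degrees. All nonlinear
irreducible characters of these groups are faithful, so their group
pseudo-algebras agree as well.
\end{remark}

Section~\ref{sec:normal} contains the commutator argument. In
Section~\ref{sec:lcm} we apply it to the least common multiple of the
codegrees, and in Section~\ref{sec:D} we prove Theorem~\ref{thm:D}.
Section~\ref{sec:orth} deals with the orthogonal groups. The proofs of
Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are completed in
Section~\ref{sec:final}.

\section{Characters over a normal subgroup}\label{sec:normal}

Our notation follows \cite{Isa} and \cite{Atlas}. For
$N\trianglelefteq G$, the set $\Irr(G|N)$ consists of the irreducible
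characters of $G$ whose kernel does not contain $N$. We write $k(G)$
for the class number and $b(G)$ for the largest irreducible character
degree of $G$. The $p$-part and $p'$-part of an integer $n$ are $n_p$
and $n_{p'}$.

\begin{lem}\label{lem:induce}
Let $N\trianglelefteq G$ and $Q\le G$, and let $p$ be a prime. If $Q$
has a linear character $\nu$ that is nontrivial on $Q\cap N$, then
$\chi(1)_p\le|G:Q|_p$ for some $\chi\in\Irr(G|N)$.
\end{lem}

\begin{proof}
By Frobenius reciprocity, all irreducible constituents of $\nu^G$ lie
in $\Irr(G|N)$. Since $\nu^G(1)=|G:Q|$, their degrees are not all
divisible by $p|G:Q|_p$.
\end{proof}

The next lemma is the key observation of the paper.

\begin{lem}\label{lem:comm}
Let $N\le R$ be normal subgroups of $G$, with $R$ an abelian
$p$-group, and let $P$ be a Sylow $p$-subgroup of $G$. Suppose that
some $g\in P$ satisfies $gR\in\bZ(P/R)$ and $[N,g]\ne1$. Then
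$\chi(1)_p<|R|$ for some $\chi\in\Irr(G|N)$.
\end{lem}

\begin{proof}
Choose $\mu\in\Irr(R)$ nontrivial on $[N,g]$, and let $Q\ge R$ be its
stabilizer in $P$. The $P$-orbit of $\mu$ does not contain $1_R$, so
$|G:Q|_p=|P:Q|<|R|$. As $[P,g]\le R$, we may define
\[
\nu(x):=\mu([x,g])\qquad(x\in Q).
\]
Since $[xy,g]=[x,g]^y[y,g]$ and $\mu$ is $Q$-invariant, $\nu$ is a
linear character of $Q$. It is nontrivial on $N$ by the choice of
$\mu$. Now apply Lemma~\ref{lem:induce}.
\end{proof}

This already proves \cite[Conj.~B]{HM2}, with no assumption on $G/N$.

\begin{thm}\label{thm:conjB}
Let $N$ be a minimal normal subgroup of $G$ with $\bC_G(N)=N$, and let
$p$ be the prime dividing $|N|$. Then $G$ has a faithful irreducible
character $\chi$ with $\chi(1)_p<|N|$.
\end{thm}

\begin{proof}
As $N$ is the only minimal normal subgroup, the members of $\Irr(G|N)$
are faithful. If $p\nmid|G:N|$, use Lemma~\ref{lem:induce} with $Q=N$.
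Otherwise use Lemma~\ref{lem:comm} with $R=N$ and any nontrivial
$gN\in\bZ(P/N)$.
\end{proof}

The nonabelian counterpart is known; compare Berkovich's theorem in
\cite{IK}.

\begin{lem}\label{lem:tate}
Let $N$ be a perfect normal subgroup of $G$ and $p$ a prime divisor of
$|N|$. Then some $\chi\in\Irr(G|N)$ has degree prime to $p$.
\end{lem}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G$. Since $N$ has no normal
$p$-complement, Tate's theorem \cite[IV.4.7]{Hup} gives
$P\cap N\not\le\Phi(P)$. So Lemma~\ref{lem:induce} applies with $Q=P$.
\end{proof}

\section{The least common multiple of the codegrees}\label{sec:lcm}

Let $\Lambda(G)$ be the least common multiple of the members of
$\cod(G)$. For $K\trianglelefteq G$ we have
$\cod(G/K)\subseteq\cod(G)$, so $\Lambda(G/K)$ divides $\Lambda(G)$.

\begin{lem}\label{lem:qs}
Let $H$ be quasisimple and $S:=H/\bZ(H)$. Let $1_H\ne\chi\in\Irr(H)$
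lie over $\lambda\in\Irr(\bZ(H))$, and let $z$ be the order of
$\lambda$. Then:
\begin{enumerate}[\rm(i)]
\item $\cod(\chi)=z|S|/\chi(1)$, and this is a multiple of $z$ and a
divisor of $|S|$;
\item $\cod(\chi)^2>|S|$;
\item $\Lambda(H)=|S|$.
\end{enumerate}
\end{lem}

\begin{proof}
The formula holds because $\ker\chi=\ker\lambda$. The degree $\chi(1)$
divides $|S|$. Also $z$ divides $\chi(1)$, since $\det\chi$ is trivial
and restricts to $\lambda^{\chi(1)}$. This proves (i). Part (ii)
follows from $\chi(1)^2\le|S|$, which is strict when $z=1$. Finally,
the squares of the degrees of the nonprincipal irreducible characters
of $S$ add up to $|S|-1$. So for each prime $p$ one of these degrees
is prime to $p$, and (iii) follows from (i).
\end{proof}

For any other perfect group, $\Lambda$ is considerably larger than the
order of a suitable simple quotient.

\begin{prop}\label{prop:lcm}
Let $G\ne1$ be a perfect group that is not quasisimple, and let
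$T=G/M$ be a simple quotient of least order. Then one of the following
holds.
\begin{enumerate}[\rm(i)]
\item $\Lambda(G)\ge k(T)|T|$.
\item There are a prime $p$, a nontrivial irreducible
$\mathbb F_p$-module $N$ for a cover of $T$, and a power $y$ of $p$
such that $y|T|$ divides $\Lambda(G)$ and
\begin{equation}\label{eq:y}
y\ge p,\qquad y^2|T|_p\ge|N|^2.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Note that $|T|=\Lambda(T)$ divides $\Lambda(G)$. Passing to a
quotient, we may assume that $G/K$ is quasisimple for every nontrivial
normal subgroup $K$ of $G$ inside $M$. Then $M/K=\bZ(G/K)$, so each
such $K$ contains $N:=[M,G]$. As $G$ is not quasisimple, $N\ne1$. Thus
$N$ is the only minimal normal subgroup of $G$ inside $M$. It is not
central, because $\bZ_2(G)=\bZ(G)$ in a perfect group. Put
$C:=\bC_G(N)$.

\smallskip
(a) Suppose that $N$ is nonabelian and $C\ne1$. Then $C\cap M=1$, so
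$G=M\times C$ and $C\cong T$. Now $M$ is perfect and $M/N$ is abelian,
whence $M=N$ is simple. By the choice of $T$, we have $|N|\ge|T|$. For
each prime $p$, a product of nonprincipal irreducible characters of
$N$ and $C$ of $p'$-degree is faithful. So
$\Lambda(G)=|G|\ge|T|^2$, and (i) holds.

\smallskip
(b) Suppose that $N$ is nonabelian and $C=1$. The members of
$\Irr(G|N)$ are then faithful, and Lemma~\ref{lem:tate} gives
$\Lambda(G)_p=|G|_p$ for all primes $p$ dividing $|N|$. Hence $|N||T|$
divides $\Lambda(G)$. The quasisimple group $G/N$ permutes the $m$
simple factors of $N$ transitively, and $m>1$ because outer
automorphism groups of simple groups are solvable. So $T$ is a
quotient of a permutation group of degree $m$. Such a group has at
most $5^{m-1}$ conjugacy classes \cite{KR}. Therefore
$k(T)\le5^{m-1}<|N|$, and (i) holds.

\smallskip
(c) Suppose that $N$ is an elementary abelian $p$-group. Then $C/N$ is
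a proper normal subgroup of $G/N$, so $C\le M$. It follows that $N$ is
the only minimal normal subgroup of $G$, and the members of
$\Irr(G|N)$ are faithful.

Let $R/N$ be the Sylow $p$-subgroup of $M/N$, so that
$|G|_p=|R||T|_p$. Minimality of $N$ gives $N\le\bZ(R)$, whence
$[R,G,R]=1$. By the three subgroups lemma, $R'\le N\cap\bZ(G)=1$. Thus
$R$ is abelian.

Let $\delta$ be the least value of $\chi(1)_p$ for
$\chi\in\Irr(G|N)$, and put $y:=|R|/\delta$. Then $y|T|_p$ is the
$p$-part of a codegree of $G$. From
\[
\sum_{\chi\in\Irr(G|N)}\chi(1)^2=|G:N|(|N|-1)
\]
we get $\delta^2\le|R:N||T|_p$, and so $y^2|T|_p\ge|R||N|\ge|N|^2$. If
$p\nmid|T|$, this also gives $y\ge p$. Otherwise, let $P$ be a Sylow
$p$-subgroup of $G$ and take $1\ne gR\in\bZ(P/R)$. Since $P\cap M=R$,
we have $g\notin C$. Lemma~\ref{lem:comm} yields $\delta<|R|$, that
is, $y\ge p$. Hence (ii) holds.
\end{proof}

\section{Recognizing quasisimple groups: Theorem \ref{thm:D}}
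\label{sec:D}

By a simple group of Lie type in characteristic $p$ we mean a simple
group $\bG^F/\bZ(\bG^F)$, where $\bG$ is a simple, simply connected
algebraic group in characteristic $p$ and $F$ is a Steinberg
endomorphism. The Tits group is counted as sporadic. For a nonabelian
simple group $T$, put
\[
\kappa(T):=|T|/b(T)^2.
\]
Then $\kappa(T)\le k(T)$. If $T$ is of Lie type in characteristic $r$,
the Steinberg character shows that $\kappa(T)\le|T|/|T|_r^2$.

\begin{lem}\label{lem:cross}
Let $T$ be a nonabelian simple group, $N$ a nontrivial irreducible
$\mathbb F_p$-module for a cover of $T$, and $y$ a power of $p$
satisfying \eqref{eq:y}. If $y<\kappa(T)$, then $T$ is isomorphic to a
group of Lie type in characteristic $p$.
\end{lem}

\begin{proof}
Assume not, and write $|N|=p^a$. For the groups in
Table~\ref{tab:small} we have $\kappa(T)<6$. The inequalities
$p\le y<\kappa(T)$ and $|N|^2\le y^2|T|_p$ force $|N|$ to divide one
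of the numbers shown. In no case does $|T|$ divide $|GL_a(p)|$, a
contradiction. So $T$ is not in the table.

\begin{table}[ht]
\caption{Small groups in Lemma \ref{lem:cross}.}\label{tab:small}
\begin{tabular}{lrl@{\qquad}lrl}
\hline
$T$&$b(T)$&$|N|$ divides&$T$&$b(T)$&$|N|$ divides\\ \hline
$\Al_5$&5&4&$PSU_3(3)$&32&16 or 5\\
$\Al_6$&10&4 or 9&$PSU_4(2)$&81&16 or 27\\
$\Al_7$&35&4&$PSU_4(3)$&896&32\\
$\Al_9$&216&16 or 27&$M_{11}$&55&8\\
$PSL_2(7)$&8&4&$M_{12}$&176&16 or 9\\
$PSL_2(11)$&12&8 or 3&$M_{22}$&385&16\\
$PSL_3(4)$&64&9&$J_2$&336&32, 9 or 25\\ \hline
\end{tabular}
\end{table}

If $T$ is sporadic, the minimal degrees of projective representations
in \cite{Jan,JLPW} give $p^{2a}\ge k(T)^2|T|_p$. (For example, $Suz$
has $a\ge12$, and $2^{24}>43^2\cdot2^{13}$.) Hence $y\ge k(T)$, a
contradiction.

Let $T=\Al_n$ with $n\ge10$. Then $a\ge n-2$ by
\cite[Prop.~5.3.7]{KL}, and $|T|_p\le p^{n-2}$. So $y\ge p^{(n-2)/2}$.
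For $n\ge16$ we have $k(\Al_n)\le2^{(n-2)/2}$. Indeed, for $n\ge64$
this follows from $k(\Al_n)\le2k(\mathsf S_n)<2e^{\pi\sqrt{2n/3}}$,
and for $16\le n<64$ from the values
$k(\Al_n)=123,156,200,254,\dots$. For $n=10,\dots,15$ the class
numbers are $24,31,43,55,72,94$. They are less than $3^{(n-2)/2}$,
while for $p=2$ the exact value of $|T|_2$ gives
$y\ge32,64,64,128,128,256$, respectively. So again $y\ge k(T)$.

Finally, let $T$ be of Lie type in characteristic $r\ne p$. Then
\[
p^{2a}<\kappa(T)^2|T|_p\le|T|_{r'}^3/|T|_r^2.
\]
Here $p\ge3$ if $r=2$, and $a$ is at least the Landazuri--Seitz bound
\cite[Table~5.3.A]{KL}. Substituting that bound leaves only
$PSL_2(q)$ with $q\in\{4,5,7,9,11\}$, $PSL_3(2)$, $PSL_3(4)$,
$PSU_3(3)$, $PSU_4(2)\cong PSp_4(3)$ and $PSU_4(3)$, all of which are
in the table. (The closest cases eliminated are $PSL_2(13)$, where
$a\ge6$ and the right side is below $3508$, and $PSp_6(3)$, where
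$a\ge13$ and it is below $2^{25}$.)
\end{proof}

In defining characteristic the module may be small, and we use the
group $H$ instead.

\begin{lem}\label{lem:defining}
Let $T$ be a simple group of Lie type in characteristic $p$ and $H$ a
quasisimple group with $\cod(T)\subseteq\cod(H)$. Put $S:=H/\bZ(H)$.
If $|S|<(|S|_p/p)^3$, then $|S|_p=|T|_p$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:qs}, $|T|$ divides $|S|$. The Steinberg character of
$T$ has codegree $|T|_{p'}$, so $|T|_{p'}^2>|S|$.

Suppose that $S$ is of Lie type in characteristic $r$. By
\cite{Mic,Wil}, $T$ has a nonprincipal irreducible character of
$r$-defect zero. Its codegree is prime to $r$ and equals $\cod(\psi)$
for some $1_H\ne\psi\in\Irr(H)$. By Lemma~\ref{lem:qs}(i), the center
of $H/\ker\psi$ is an $r'$-group and $\psi(1)_r=|S|_r$. So
$H/\ker\psi$ is a quotient of the group of simply connected type
\cite[Thm.~5.1.4]{KL}, whose only character of $r$-defect zero is the
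Steinberg character \cite[Thm.~6.18]{CE}. Therefore
$\cod(\psi)=|S|_{r'}$. As this number divides $|T|$, we get
$|S|_{r'}=|T|_{r'}$. If $r\ne p$, we are done. If $r=p$, we apply
\cite[Prop.~6.3]{HM1}: two simple groups of Lie type in characteristic
$p$ whose orders have the same $p'$-part have the same order.

It remains to exclude all other $S$. The hypothesis
$|S|<(|S|_p/p)^3$ fails for $\Al_7$, $\Al_9$ and $\Al_{10}$. It also
fails for $\Al_n$ with $n\ge11$, since $|\Al_n|_p/p\le2^{n-3}$ and
$n!/2>8^{n-3}$. By the orders in \cite{Atlas}, it holds for a sporadic
group only when $p=2$ and $S$ is $Ru$, $B$, $Co_2$, $Fi_{22}$ or
${}^2F_4(2)'$.

The groups $Ru$ and $B$ have Schur multiplier of order $2$ and no
character of $2$-defect zero \cite[Cor.~2]{GO}. By
Lemma~\ref{lem:qs}(i), the odd number $|T|_{2'}$ is then not a
codegree of $H$. In the other three cases the prime divisors of $|T|$
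lie in $\{2,3,5,7,11,13,23\}$. By \cite{Zav}, $T$ is one of
\begin{gather*}
PSL_2(4),\ PSL_2(8),\ PSL_2(64),\ PSL_3(2),\ PSL_3(4),\ PSL_4(2),\\
PSU_3(4),\ PSU_4(2),\ PSU_5(2),\ PSU_6(2),\ Sp_4(8),\ Sp_6(2),\\
\Omega_8^+(2),\ G_2(4),\ {}^3D_4(2),\ {}^2B_2(8).
\end{gather*}
All of these have $|T|_{2'}\le280665$, so $|T|_{2'}^2>|S|$ excludes
$Co_2$ and $Fi_{22}$. For the Tits group, of order $2^{11}\cdot8775$,
it forces $|T|_{2'}=8775$, which does not occur in the list.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
A nontrivial group is perfect exactly when it has no prime codegree
\cite[Thm.~2.3]{HM1}. Hence $G$ is perfect. Assume that $G$ is not
quasisimple, let $T$ be as in Proposition~\ref{prop:lcm}, and put
$S:=H/\bZ(H)$. By Lemma~\ref{lem:qs}, $\Lambda(G)$ divides $|S|$ and
\[
|S|<(|T|/b(T))^2=\kappa(T)|T|\le k(T)|T|.
\]
So case (ii) of Proposition~\ref{prop:lcm} holds, $y|T|$ divides
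$|S|$, and $y<\kappa(T)$. By Lemma~\ref{lem:cross}, $T$ is of Lie type
in characteristic $p$. Put $Q:=|T|_p$. Then
\[
|S|_p\ge yQ\ge pQ\qquad\text{and}\qquad|S|<(|T|/Q)^2.
\]
We show that $|S|<(|S|_p/p)^3$, which contradicts
Lemma~\ref{lem:defining}.

If $T$ is not $PSL_2(q)$, $PSL_3(q)$ or $PSU_3(q)$, the order formulas
give $|T|<Q^{5/2}$. Then $|S|<Q^3\le(|S|_p/p)^3$.

Otherwise let $n\in\{2,3\}$ be the dimension of the natural module,
and write $q=p^f$. We claim that $|N|\ge q^n$. This is clear for
$PSL_2(p)$, and follows from \cite{JLPW} for $PSL_2(8)$ and
$PSL_3(4)$. In the other cases, Zsigmondy's theorem provides a prime
divisor of $|T|$, hence of $|GL(N)|$, modulo which $p$ has order at
least $nf$. This proves the claim, and \eqref{eq:y} gives
$y\ge q^{3/2}$. For $n=2$ we now have $|S|<q^4$ and
$|S|_p/p\ge q^{3/2}$. For $n=3$ we have $|S|<q^{10}$ and
$|S|_p/p\ge q^{7/2}$. The inequality follows in both cases.
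\end{proof}

\section{Covers of even-dimensional orthogonal groups}\label{sec:orth}

We now have to tell apart the covers of a nonabelian simple group $S$.
Let $\widehat S$ be its universal cover and
$M(S):=\Irr(\bZ(\widehat S))$. The covers of $S$ are the groups
\[
S_A:=\widehat S\Big/\bigcap_{\lambda\in A}\ker\lambda
\qquad(A\le M(S)).
\]
We have $S_A\cong S_B$ if and only if $A$ and $B$ are conjugate under
$\Aut(S)$; see \cite[\S5.1]{GLS}. Conjugacy in $M(S)$ will always
refer to this action. For $\lambda\in M(S)$ of order $o(\lambda)$, put
\[
D_\lambda:=\{\chi(1)/o(\lambda):\ 1\ne\chi\in\Irr(\widehat S)
\text{ lies over }\lambda\},
\]
and let $D_A:=\bigcup_{\lambda\in A}D_\lambda$. By
Lemma~\ref{lem:qs},
\begin{equation}\label{eq:D}
\cod(S_A)=\{1\}\cup\{|S|/w:\ w\in D_A\}.
\end{equation}
Galois conjugation and automorphisms preserve degrees, so $D_\lambda$
depends only on the conjugacy class of $\langle\lambda\rangle$.

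\begin{define}
A nontrivial cyclic subgroup $C$ of $M(S)$ is \emph{visible} if there
is $w\in D_C$ such that $\langle\mu\rangle$ contains a conjugate of
$C$ whenever $w\in D_\mu$.
\end{define}

If $C\le A$ is visible and $\cod(S_A)\subseteq\cod(S_B)$, then $B$
contains a conjugate of $C$, by \eqref{eq:D}.

\begin{thm}\label{thm:orth}
Let $S=P\Omega_{2n}^\epsilon(q)$, where $n\ge4$ and $q$ is a power of
an odd prime $p$. Then every nontrivial cyclic subgroup of $M(S)$ is
visible.
\end{thm}

\subsection{Characters of degree prime to $p$}
Here $\widehat S=\bG^F$ with $\bG$ simply connected of type $D_n$, and
$d:=|M(S)|=\gcd(4,q^n-\epsilon)$. The center of $\bG$ has order $4$,
and is cyclic exactly when $n$ is odd. Its nontrivial characters are
the restrictions of the minuscule weights
$\omega_1,\omega_{n-1},\omega_n$, and that of $\omega_1$ has order
$2$. We write $\bar\omega\in M(S)$ for the restriction of a weight
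$\omega$ to $\bZ(\widehat S)$. If $n$ is even and $\epsilon=+$, a
graph automorphism interchanges $\bar\omega_{n-1}$ and $\bar\omega_n$.
If moreover $n=4$, all three are conjugate by triality.

Let $\bG^*$ be the dual group, which is adjoint, and put
$G^*:=(\bG^*)^F$. For a semisimple element $t\in G^*$, put
\[
\bC_t:=\bC_{\bG^*}(t)^\circ,\qquad a(t):=|\bC_{G^*}(t):\bC_t^F|.
\]
The component group of $\bC_{\bG^*}(t)$ has order dividing $4$, and is
trivial if $t$ has odd order \cite[Prop.~14.20]{MT}. All characters in
the Lusztig series of $t$ lie over the same $\lambda_t\in M(S)$
\cite[Lem.~2.2]{Mal}. If $t$ lies in the $F$-stable maximal torus
$\bT^*$, then $\lambda_t$ is the image of $t$ under the surjection
$(\bT^*)^F\cong\Irr(\bT^F)\to M(S)$ given by duality and restriction.

By the Jordan decomposition \cite[13.23, 13.24]{DM}, the degrees in
the series of $t$ are $|G^*:\bC_{G^*}(t)|_{p'}\psi(1)$, where $\psi$
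runs over the irreducible characters of $\bC_{G^*}(t)$ lying over
unipotent characters of $\bC_t^F$. As $p$ is odd, the only unipotent
character of $\bC_t^F$ of $p'$-degree is the principal one
\cite[Thm.~6.8]{Mal}. The characters $\psi$ over it are linear. Hence
the members of $D_\lambda$ prime to $p$ are exactly the numbers
$|G^*|_{p'}/\gamma(t)$ with $t\ne1$ and $\lambda_t=\lambda$, where
\[
\gamma(t):=o(\lambda_t)\,a(t)\,|\bC_t^F|_{p'}.
\]

Let $\bL$ be an $F$-stable Levi subgroup of $\bG^*$ of type $D_{n-1}$
or $A_{n-1}$. Its center is a one-dimensional torus, whose cocharacter
group is generated by a minuscule coweight $\omega$. Viewed as a
weight of $\bG$, it is conjugate under the Weyl group $W$ to
$\omega_1$ in type $D_{n-1}$, and to $\omega_{n-1}$ or $\omega_n$ in
type $A_{n-1}$. The group $\bZ(\bL)^F$ is cyclic of order $q\mp1$.

\begin{lem}\label{lem:levi}
The homomorphism $t\mapsto\lambda_t$ maps $\bZ(\bL)^F$ onto
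$\langle\bar\omega\rangle$. Let $1\ne t\in\bZ(\bL)^F$. Then
$\bC_t=\bL$. If $n$ is odd and $\bL$ has type $A_{n-1}$, then
$a(t)=1$. Otherwise $a(t)\le2$, with equality if $t$ is an involution.
\end{lem}

\begin{proof}
Let $Y$ be the cocharacter group of an $F$-stable maximal torus
$\bT^*$ of $\bL$. Under $(\bT^*)^F\cong Y/(F-1)Y$, the subgroup
$\bZ(\bL)^F$ is generated by the class of $\omega$. This gives the
first assertion. Write $t=\omega(c)$ with $c\ne1$. Every root outside
$\bL$ takes the value $c^{\pm1}$ on $t$, so $\bC_t=\bL$. The component
group of the centralizer therefore embeds in $N_W(W_\bL)/W_\bL$. Now
$N_W(W_\bL)$ is the stabilizer of $\{\pm\omega\}$, and $W_\bL$ is that
of $\omega$. Moreover, $-\omega$ is $W$-conjugate to $\omega$ except
in type $A_{n-1}$ with $n$ odd. An element of $W$ sending $\omega$ to
$-\omega$ fixes $\omega(-1)$, and the lemma follows.
\end{proof}

\subsection{Orders of centralizers}
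Fix $u\in\{q,-q\}$. The order of $\bC_t^F$ is a product of orders of
groups $GL_k^\pm(q^e)$ and $SO_{2k}^\pm(q^e)$, with $e\le2$ in the
orthogonal case. The factors correspond to the Frobenius orbits on the
eigenspaces of a lift of $t$ to the conformal orthogonal group; see
\cite{Car}. Thus $|\bC_t^F|_{p'}$ is, up to sign, a product of factors
$X$ of the following types:
\begin{align*}
\mathrm{(L)}\quad&\prod_{j=1}^k(u^{ej}-1),\qquad\qquad
\mathrm{(U)}\quad\prod_{j=1}^k\bigl(u^{ej}-(-1)^j\bigr),\\
\mathrm{(O)}\quad&(u^{ek}\mp1)\prod_{j=1}^{k-1}(u^{2ej}-1)
\qquad(k\ge2,\ e\le2).
\end{align*}
The \emph{ranks} $r:=ek$ of the factors add up to $n$. A factor
accounts for $e$ components of the root system of $\bC_t$, of type
$A_{k-1}$ in (L) and (U) and of type $D_k$ in (O).

By Zsigmondy's theorem, for each $i\ge3$ we may fix an odd prime
$\ell_i$ modulo which $u$ has order $i$. For an integer $X$, put
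$I(X):=\{i\ge3:\ \ell_i\mid X\}$. For a factor $X$ of rank $r$, the
formulas show the following.
\begin{enumerate}[(a)]
\item The members of $I(X)$ are at most $2r$, and at most $r$ in type
(L). In particular, $I(X)$ is empty if $r=1$.
\item If $I(X)$ contains an odd $i>n/2$, then $r\ge i$, and $X$ has
type (L), or type (O) with $e=1$.
\item If $X$ has type (O) with $e=1$ and $r\ge n-1$, then
$2n-4\in I(X)$.
\end{enumerate}
Since $o(\lambda_t)a(t)$ is a power of $2$, (a) implies that
$I(\gamma(t))=I(X)$ whenever there is a factor $X$ of rank at least
$n-1$.

\begin{proof}[Proof of Theorem \ref{thm:orth}]
For each nontrivial cyclic $C\le M(S)$, up to conjugacy, we choose $s$
with $\langle\lambda_s\rangle=C$. We then take any semisimple $t\ne1$
with $\gamma(t)=\gamma(s)$ and show that $\langle\lambda_t\rangle$ is
conjugate to $C$. Put $I:=I(\gamma(s))$, and let $\eta=\pm1$ be such
that $q-\eta\equiv2\pmod4$.

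\medskip
(i) \emph{$n$ is odd and $C=M(S)$.} Let $u:=\epsilon q$. Take $\bL$ of
type $A_{n-1}$ with $|\bL^F|=|GL_n^\epsilon(q)|$, and let $s$ generate
$\bZ(\bL)^F$. By Lemma~\ref{lem:levi}, $\lambda_s$ generates $M(S)$
and $\gamma(s)=d|\bL^F|_{p'}$. So $I=\{3,\dots,n\}$.

Apply (b) to the odd member of $\{n-1,n\}$. We obtain a factor $X$ of
$|\bC_t^F|_{p'}$ of rank at least $n-1$, so $I(X)=I$. As $2n-4>n$, (c)
shows that $X$ has type (L). Since both $n-1$ and $n$ lie in $I(X)$,
both are multiples of $e$, whence $e=1$ and $k=n$. Thus $\bC_t$ is a
Levi subgroup of type $A_{n-1}$ with $|\bC_t^F|=|\bL^F|$. By
Lemma~\ref{lem:levi}, $a(t)=1$, and so $o(\lambda_t)=d$.

\medskip
(ii) \emph{$n\ge6$ is even, $\epsilon=+$ and
$C=\langle\bar\omega_n\rangle$.} Let $u:=\eta q$. Take $\bL$ of type
$A_{n-1}$ with $\bar\omega=\bar\omega_n$ and
$|\bL^F|=|GL_n^\eta(q)|$. Let $s$ be the involution of $\bZ(\bL)^F$.
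This group has order $q-\eta\equiv2\pmod4$, so Lemma~\ref{lem:levi}
gives $\lambda_s=\bar\omega_n$ and $\gamma(s)=4|\bL^F|_{p'}$. Exactly
as in (i), $\bC_t$ is a Levi subgroup of type $A_{n-1}$ with
$|\bC_t^F|=|\bL^F|$. Since $a(t)\le2$, we have $\lambda_t\ne1$. By
Lemma~\ref{lem:levi}, $\lambda_t$ is $\bar\omega_{n-1}$ or
$\bar\omega_n$.

\medskip
(iii) \emph{$d=4$ and $C=\langle\bar\omega_1\rangle$.} Let
$u:=\eta q$. Take $\bL$ of type $D_{n-1}$ with
\[
|\bL^F|=(q-\eta)|SO_{2n-2}^{\epsilon\eta}(q)|,
\]
and let $s$ be the involution of $\bZ(\bL)^F$. As in (ii),
$\lambda_s=\bar\omega_1$ and $\gamma(s)=4|\bL^F|_{p'}$.

If $n$ is even, then $\epsilon=+$, and $I$ contains $n-1$ and $2n-4$.
So (b) with $i=n-1$ gives a factor $X$ of $|\bC_t^F|_{p'}$ of rank at
least $n-1$. If $n$ is odd, then $\epsilon\eta=-1$, and $I$ contains
$2n-2$ and $n-2$. By (a) there is again a factor $X$ of rank at least
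$n-1$, and (b) applies to it with $i=n-2$. In both cases $I(X)=I$, and
$X$ has type (L), or type (O) with $e=1$.

By (a), type (L) can occur only if $n=4$. Then $I=\{3,4\}$, so $e=1$
and $k=4$, and $\bC_t$ is a Levi subgroup of type $A_3$ with
$|\bC_t^F|=|\bL^F|$. In type (O) we have $k=n-1$, because $t\ne1$. The
sign in $X$ is the same as for $\bL$, since $I(X)$ contains $n-1$ for
$n$ even and $2n-2$ for $n$ odd. This sign and $\epsilon$ determine
the remaining factor of rank one. So $\bC_t$ is a Levi subgroup of
type $D_{n-1}$ with $|\bC_t^F|=|\bL^F|$.

In either type $a(t)\le2$, whence $\lambda_t\ne1$. By
Lemma~\ref{lem:levi}, $\lambda_t=\bar\omega_1$ if $n\ge5$. If $n=4$,
then $\lambda_t$ is conjugate to $\bar\omega_1$ by triality.

\medskip
(iv) \emph{$n$ is even, $\epsilon=-$ and $C=M(S)$.} Here $d=2$. Let
$u:=q$. There is a maximal torus $\bT^*$ with
$|(\bT^*)^F|=q^n+1\equiv2\pmod4$. An element $x\in(\bT^*)^F$ of any
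such torus has $\lambda_x\ne1$ exactly when its order is even. Take
$s\in(\bT^*)^F$ of order $2\ell_{2n}$. An element of order $\ell_{2n}$
in $SO_{2n}^-(q)$ has $2n$ distinct eigenvalues. So $\bC_s=\bT^*$ and
$\gamma(s)=2a(s)(q^n+1)$.

Since $2n\in I$, the number $|\bC_t^F|_{p'}$ consists of a single
factor $X$, of type (U) with $k$ odd, or of type (O) with first term
$q^n+1$. Also, $X/(q^n+1)$ is a power of $2$. If $k>1$, this quotient
is divisible by $q^m-1$, where $m=e(k-1)$ in type (U) and $m=2e(k-1)$
in type (O). Then $m\ge3$, and the odd prime $\ell_m$ gives a
contradiction. Hence $\bC_t$ is a torus with $|\bC_t^F|=q^n+1$. If
$\lambda_t=1$, then $t$ has odd order, so $a(t)=1$ and
$\gamma(t)=q^n+1<\gamma(s)$. Therefore $\lambda_t\ne1$.

\medskip
Up to conjugacy, these cases cover every $C$.
\end{proof}

\section{Covers of simple groups: Theorems \ref{thm:A}, \ref{thm:B}
and \ref{thm:C}}\label{sec:final}

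We keep the notation $M(S)$, $S_A$ and $D_A$. For the other simple
groups, centers of prime order were treated by Hung and Moret\'o.

\begin{thm}[{\cite[Thm.~D]{HM2}}]\label{thm:HM}
Let $S$ be a nonabelian simple group other than $P\Omega_{2n}^\pm(q)$
with $n\ge4$ and $q$ odd. If $C\le M(S)$ has prime order, then $S_C$
has a faithful irreducible character $\chi$ such that $\chi(1)/|C|$ is
not an irreducible character degree of $S$.
\end{thm}

\begin{prop}\label{prop:covers}
Let $S$ be a nonabelian simple group and $A,B\le M(S)$. Then
$\cod(S_A)=\cod(S_B)$ if and only if $A$ and $B$ have the same cyclic
subgroups up to conjugacy.
\end{prop}

\begin{proof}
The condition is sufficient by \eqref{eq:D}. Conversely, assume that
$D_A=D_B$.

First let $S=PSL_n^\epsilon(q)\ne PSU_4(3)$, with $\gcd(n,q-\epsilon)$
composite. Then $n\ge4$, $\widehat S=SL_n^\epsilon(q)$, and $M(S)$ is
cyclic. Put $m:=(q^n-\epsilon^n)/(q-\epsilon)$. Over each nontrivial
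$\lambda\in M(S)$ lies a Weil character of degree $m$, and every
nonprincipal irreducible character has degree at least $m-1$
\cite{TZ}. If $|A|<|B|$, then $m/|B|\in D_B$, whereas every member of
$D_A$ is at least $(m-1)/|A|>m/|B|$. By symmetry $|A|=|B|$, and so
$A=B$.

For the other $S$, we show that every nontrivial cyclic subgroup $C$
of $M(S)$ of prime power order is visible. Then $A$ and $B$ have the
same such subgroups up to conjugacy. This suffices, because at most
one Sylow subgroup of $M(S)$ is noncyclic, and subgroups of the cyclic
ones are $\Aut(S)$-invariant.

Theorem~\ref{thm:orth} deals with $P\Omega_{2n}^\pm(q)$ for $q$ odd.
Among the remaining groups, Theorem~\ref{thm:HM} deals with those
whose multiplier has prime order. It also deals with ${}^2B_2(8)$ and
$\Omega_8^+(2)$, for which $M(S)\cong2^2$ has three conjugate
involutions. By the list of Schur multipliers \cite[Thm.~5.1.4]{KL},
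only the groups in Table~\ref{tab:witness} are left. For each class of
subgroups $C$, the table gives the degree of a faithful
$\chi\in\Irr(S_C)$. The character tables in \cite{Atlas} show that
$w=\chi(1)/|C|$ makes $C$ visible.

\begin{table}[ht]
\caption{Degrees $\chi(1)$ that make $C$ visible.}\label{tab:witness}
\begin{tabular}{lllll}
\hline
$S$&$M(S)$&$|C|=2$&$|C|=3$&$|C|=4$\\ \hline
$\Al_6$&$6$&8&3&\\
$\Al_7$&$6$&36&15&\\
$Suz$&$6$&220&66&\\
$Fi_{22}$&$6$&352&351&\\
$\Omega_7(3)$&$6$&560&27&\\
$M_{22}$&$12$&10&21&56\\
$PSU_6(2)$&$2^2\times3$&56&21&\\
${}^2E_6(2)$&$2^2\times3$&2432&46683&\\
$PSL_3(4)$&$4^2\times3$&36&63&8 $(4_1)$, 36 $(4_2)$\\
$PSU_4(3)$&$3^2\times4$&20&21 $(3_1)$, 36 $(3_2)$&120\\ \hline
\end{tabular}
\end{table}

For example, for $PSL_3(4)$ the sets $D_\lambda$, indexed by the type
of $\langle\lambda\rangle$, are
\begin{align*}
D_1&=\{20,35,45,63,64\},&D_3&=\{5,7,15,21,28\},\\
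D_2&=\{5,14,18,32,35,45\},&D_6&=\{1,6,7,10,15\},\\
D_{4_1}&=\{2,14,16,20\},&D_{12_1}&=\{2,4,10\},\\
D_{4_2}&=\{5,7,9,16,20\},&D_{12_2}&=\{3,4,5,7\},
\end{align*}
and we take $w=18,21,2,9$ for $C$ of type $2,3,4_1,4_2$, respectively.
\end{proof}

\begin{lem}\label{lem:artin}
If $G$ and $H$ are quasisimple and $\cod(G)=\cod(H)$, then
$G/\bZ(G)\cong H/\bZ(H)$.
\end{lem}

\begin{proof}
Write $G=T_A$ and $H=S_B$ with $T$ and $S$ simple. By
Lemma~\ref{lem:qs}(iii), $|T|=|S|$, and so $D_A=D_B$. Suppose that
$T\not\cong S$. By the Artin--Tits theorem \cite[Thm.~5.1]{KLST}, we
may assume that $(T,S)$ is $(PSL_3(4),\Al_8)$, or
$(PSp_{2n}(q),\Omega_{2n+1}(q))$ with $n\ge3$ and $q$ odd.

In the first case $63\in D_A\setminus D_B$ by \cite{Atlas}. In the
second, $T$ has a Weil character of degree $w=(q^n\pm1)/2$, so
$w\in D_A$. If $(n,q)\ne(3,3)$, then $|M(S)|=2$, and all nonprincipal
irreducible characters of $\widehat S$ have degree greater than
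$q^n+1$ \cite[Thm.~6.1]{TZ}. Hence $w\notin D_B$. If $(n,q)=(3,3)$,
then $w=13\notin D_B$ by \cite{Atlas}. Each case contradicts
$D_A=D_B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem~\ref{thm:D} and Lemma~\ref{lem:artin}, we need only
consider covers of the same simple group $S$. By
Proposition~\ref{prop:covers}, we must find the nonconjugate
$A,B\le M(S)$ that have the same cyclic subgroups up to conjugacy.
There are none if $M(S)$ is cyclic. Otherwise $M(S)=V\times U$, where
$V$ is a noncyclic Sylow subgroup and $U$ is cyclic. Then
$A\cap U=B\cap U$, and it remains to compare $A\cap V$ and $B\cap V$.

Suppose that $S$ is $PSU_4(3)$, or $P\Omega_{2n}^+(q)$ with $q$ odd
and $n\ge6$ even. Then $V$ is $3^2$ or $2^2$, and has two classes of
subgroups of prime order. A subgroup of $V$ is determined up to
conjugacy by which of these classes occur in it, so no pair arises.

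Suppose that $S$ is $PSU_6(2)$, ${}^2E_6(2)$, ${}^2B_2(8)$,
$\Omega_8^+(2)$, or $P\Omega_8^+(q)$ with $q$ odd. Then $V\cong2^2$
has three conjugate involutions, and the only pair is $\{2,2^2\}$.

Finally, let $S=PSL_3(4)$, so that $V\cong4^2$. An automorphism of
order $3$ permutes transitively the three involutions and the three
subgroups $2\times4$. The six cyclic subgroups of order $4$ form two
classes $4_1$ and $4_2$, and each $2\times4$ contains one subgroup
from each. So the pairs are $\{2,2^2\}$ and $\{2\times4,4^2\}$.

Among the groups for which a pair arises, $|U|=3$ for $PSL_3(4)$,
$PSU_6(2)$ and ${}^2E_6(2)$, and $U=1$ for the others. This gives the
stated list.
\end{proof}

No simple group occurs in that list, so \eqref{CIC} is proved.

\begin{proof}[Proof of Theorem \ref{thm:C}]
If $C(G)=C(H)$, then $\cod(G)=\cod(H)$ and $k(G)=k(H)$. In each pair
of Theorem~\ref{thm:B}, the first group is a proper quotient of the
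second, and so has fewer irreducible characters. Hence $G\cong H$. The
converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $\cod(G)\subseteq\cod(H)$. By Theorem~\ref{thm:D}, $G$ is
quasisimple. As $\cod(G/\bZ(G))\subseteq\cod(H)$, we have
$G/\bZ(G)\cong H$ by \cite[Thm.~B]{HM1}. Thus $G\cong H_A$ for some
$A\le M(H)$. If $A\ne1$, choose $C\le A$ of prime order. By
Theorem~\ref{thm:orth} or Theorem~\ref{thm:HM}, the quotient $H_C$ of
$G$ has a codegree outside $\cod(H)$, a contradiction. Hence $A=1$ and
$G\cong H$. The converse is clear.
\end{proof}

\end{document}
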